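\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\wht}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
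\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Folded integrable models and folded qKZ equations]{Folded integrable models and folded qKZ equations via twisted transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-simply laced simple Lie algebra $\g$ we construct a quantum integrable model governed by the folded Bethe ansatz equations. The existence of such a model was conjectured by Frenkel, Hernandez and Reshetikhin. Its Hamiltonians are traces of fused monodromy matrices for the simply laced cover of the Langlands dual of $\g$, twisted by the diagram automorphism. Next, we prove that, for a generic twist, every joint eigenvalue comes from a polynomial solution of the folded $QQ$-system. Finally, we obtain a holonomic system of difference equations whose operators become Hamiltonians of this model at the critical level, which answers a question of the same authors on folded qKZ equations.
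\end{abstract}

\maketitle
\allowdisplaybreaks

\section*{Introduction}

The XXZ-type model associated with a quantum affine algebra $U_q(\wht{\g})$ is the commuting family of transfer matrices produced by the universal $R$-matrix. Its eigenvalues were expressed through $q$-characters and Baxter polynomials by E. Frenkel and D. Hernandez \cite{FH}, as conjectured in \cite{FR}, and the roots of these polynomials satisfy the Bethe ansatz equations; see \cite{FJMM,FH2}. If $\g$ is not simply laced, there is a second system of Bethe equations, in which the entries of the Cartan matrix appear as exponents. These \emph{folded} equations were found, in the rational case, by E. Mukhin and A. Varchenko \cite{MV}. They occur in gauge theory \cite{CK}, and they describe the Miura $q$-opers of E. Frenkel, P. Koroteev, D. Sage and A. Zeitlin \cite{FKSZ}.

E. Frenkel, D. Hernandez and N. Reshetikhin asked which integrable model stands behind the folded equations. They conjectured the existence of a \emph{folded integrable model} \cite[Section 1.3]{FHR}. Its auxiliary spaces should be modules for $U_q(\wht{\g'})$, where $\g'$ is the simply laced Lie algebra having $\g$ as a fixed point subalgebra, and its spaces of states should be identified with modules for the twisted quantum affine algebra $U_q({}^L\wht{\g})$. They proposed to realize the model on certain subspaces of $U_q(\wht{\g'})$-modules and verified the identification in a number of cases. In connection with the quantum $q$-Langlands correspondence \cite{AFO}, they also asked for a modified qKZ system whose solutions have eigenvectors of the folded model as their leading terms at the critical level, and left its existence open \cite[Section 1.6]{FHR}.

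In this paper, we construct such a model and such a system for all non-simply laced $\g$. Our construction resembles the trace construction of M. Butorac, N. Jing and S. Ko\v{z}i\'{c} \cite{BJK}. There, a product of $R$-matrices given by the fusion procedure is placed under the trace of a product of monodromy matrices. The $RTT$ relation, the cyclic property of the trace and crossing symmetry then determine the behaviour of this trace at the critical level. We take similar traces for the simply laced Lie algebra $\s$ whose fixed point subalgebra is the Langlands dual ${}^L\g$, and we compose the fusion operator with the diagram automorphism of $\s$. The resulting traces commute and are labelled by the folded $q$-characters of $U_q(\wht{\g'})$-modules (Theorems \ref{twining} and \ref{model}). The first of these theorems is a counterpart of Jantzen's twining formula \cite{J}. A twist by a diagram automorphism was also proposed, in a geometric setting, in \cite{AFO}.

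Next, we describe the spectrum. We construct polynomial Baxter operators by adapting the method of \cite{FH} to twisted traces (Theorem \ref{baxter}). We then show that, for a generic twist, every joint eigenvalue gives a polynomial solution of the folded $QQ$-system, with no nondegeneracy assumption on the eigenvalue (Theorem \ref{QQ}). In the end, we introduce the folded qKZ system and compute its critical level limit (Theorem \ref{critical} and Corollary \ref{leading}).

Our realization of the model differs from the one proposed in \cite{FHR}. We prove that the two agree for the basic spin chains in types $B$ and $C$ (Proposition \ref{compare}), but we do not prove the finer conjectures of \cite{FHR} on subspaces of arbitrary $U_q(\wht{\g'})$-modules. Nor do we consider the completeness of the Bethe ansatz or integral solutions of the qKZ system.

\section{Preliminaries}

\subsection{Lie algebras and folded characters}

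Fix $q\in\CC^\times$ which is not a root of unity, along with a value of $\log q$, and let $[r]=(q^r-q^{-r})/(q-q^{-1})$. Let $\g$ be a non-simply laced simple Lie algebra with Cartan matrix $(C_{ij})_{i,j\in I}$. The algebras mentioned above are as follows.
$$
\begin{array}{c|cccc}
\g & B_\ell & C_\ell & F_4 & G_2\\ \hline
\g' & D_{\ell+1} & A_{2\ell-1} & E_6 & D_4\\
\s & A_{2\ell-1} & D_{\ell+1} & E_6 & D_4\\
{}^L\wht{\g} & A_{2\ell-1}^{(2)} & D_{\ell+1}^{(2)} & E_6^{(2)} & D_4^{(3)}
\end{array}
$$
Let $\sigma$ and $\sigma'$ be the diagram automorphisms with $\s^\sigma={}^L\g$ and $(\g')^{\sigma'}=\g$. We regard $i\in I$ both as a $\sigma$-orbit of nodes of $\s$ and as a $\sigma'$-orbit of nodes of $\g'$. Nodes in the same orbit are never adjacent. If $(c_{ab})$ and $(c'_{ab})$ are the Cartan matrices of $\s$ and $\g'$, then
\begin{equation}\label{cartan}
C_{ij}=\sum_{b\in j}c_{ab}\quad\text{for }a\in i,\qquad\qquad C_{ij}=\sum_{a\in i}c'_{ab}\quad\text{for }b\in j.
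\end{equation}
Unless stated otherwise, $a$ and $b$ denote nodes of $\s$. Let $d_i$ be the size of the $\sigma$-orbit $i$.

Let $\Lambda$ be the weight lattice of $\s$, with simple roots $\alpha_a$, fundamental weights $\omega_a$ and the form $(\alpha_a,\alpha_b)=c_{ab}$. Write $\Gamma_+=\sum_a\ZZ_{\geqslant0}\alpha_a$ and $|\nu|=(\nu,2\rho)$, where $\rho=\sum_a\omega_a$. The elements
$$
\varpi_i=\sum_{a\in i}\omega_a,\qquad \beta_i=\sum_{a\in i}\alpha_a=\sum_{j}C_{ji}\varpi_j,\qquad s_i=\prod_{a\in i}s_a
$$
are the fundamental weights, simple roots and simple reflections of $\g$. Let $H$ be the torus $\mathrm{Hom}(\Lambda,\CC^\times)$, and denote the value of $u\in H$ at $\nu$ by $u^\nu$. The element $q^\mu\in H$ is given by $\nu\mapsto q^{(\mu,\nu)}$. We call $u\in H^\sigma$ \emph{generic} if it lies outside a countable union of hypersurfaces, which may depend on the module under consideration.

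For the variables $\Ys_{i,x}$, where $i\in I$ and $x\in\CC^\times$, set
$$
\As_{i,x}=\Ys_{i,xq}\Ys_{i,xq^{-1}}\prod_{j\neq i}\Ys_{j,x}^{C_{ji}},\qquad
\Kc_i=\CC\big[\Ys_{j,x}^{\pm1},\ \Ys_{i,x}(1+\As_{i,xq}^{-1})\big]_{j\neq i,\,x\in\CC^\times}.
$$
The ring $\Kc=\bigcap_i\Kc_i$ is the classical limit of the deformed $\mathcal W$-algebra of $\g$ studied in \cite[Sections 3 and 4]{FHR}. The \emph{folded character} of a finite-dimensional $U_q(\wht{\g'})$-module is obtained from its $q$-character by replacing $Y_{b,x}$ with $\Ys_{i,x}$ for every node $b\in i$ of $\g'$. As shown therein, this defines a ring homomorphism $\Rep U_q(\wht{\g'})\to\Kc$.

\subsection{Quantum loop algebra}

We use the conventions of \cite{FH,HJ}. Let $U$ be the quantum loop algebra of $\s$, with the elements of $H$ adjoined as group-like elements, so that $k_a=q^{\alpha_a}$. The coproduct satisfies $\Delta(e_a)=e_a\ot1+k_a\ot e_a$. Among the relations for the Drinfeld generators are
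\begin{equation}\label{drinfeld}
[h_{a,r},x^\pm_{b,s}]=\pm\frac{[rc_{ab}]}{r}\,x^\pm_{b,r+s},\qquad
[x^+_{a,r},x^-_{b,s}]=\delta_{ab}\frac{\phi^+_{a,r+s}-\phi^-_{a,r+s}}{q-q^{-1}},
\end{equation}
where $\phi_a^\pm(z)=\sum_r\phi^\pm_{a,r}z^r=k_a^{\pm1}\exp\big(\pm(q-q^{-1})\sum_{r>0}h_{a,\pm r}z^{\pm r}\big)$. Let $\tilde h_{a,r}$ be the linear combination of the $h_{b,r}$ such that $[\tilde h_{a,r},x^\pm_{b,s}]=\pm\delta_{ab}\frac{[r]}{r}x^\pm_{b,r+s}$.

The algebra $U$ is graded by weight and by \emph{degree}, the degree of a Drinfeld generator being its second index. We write $V(x)$ for the pullback of a module $V$ under the automorphism which multiplies elements of degree $r$ by $x^r$. The automorphism $\sigma$ extends to a Hopf algebra automorphism of $U$ which permutes the first indices of the generators. All modules are assumed to be sums of weight spaces with weights in $\Lambda$.

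We have $U=U^+\ot U^0\ot U^-$, where $U^\pm$ is generated by the $x^\pm_{a,r}$, and $U^0$ by $H$ and the $h_{a,r}$. The Borel subalgebra $\Bc$, generated by $H$, $e_0$ and all $e_a$, is a Hopf subalgebra. By \cite{B,D},
\begin{gather}
\Bc=\Bc^+\ot\Bc^0\ot\Bc^-,\qquad \Bc^\pm=\Bc\cap U^\pm,\label{triang}\\
\Delta(h_{a,r})\in h_{a,r}\ot1+1\ot h_{a,r}+\sum_{\alpha\in\Gamma_+\setminus\{0\}}\Bc_{-\alpha}\ot\Bc_{\alpha}\qquad\text{for }r>0.\label{coprod}
\end{gather}
Here $\Bc^0$ is generated by $H$ and the $h_{a,r}$ with $r>0$. The components of $\Bc^\pm$ of fixed weight and degree are finite-dimensional. All degrees in $\Bc$ are nonnegative, and the degree zero component of $\Bc^-$ is $\CC$.

An \emph{$\ell$-weight} $\Psi$ is a character of $\Bc^0$ whose restriction $\wt\Psi$ to $H$ lies in $\Lambda$. The $\ell$-weights are multiplied by adding their weights and their values on the $h_{a,r}$. Let $[\nu]$ be the $\ell$-weight of weight $\nu$ which vanishes on all $h_{a,r}$. Let $Y_{a,x}$ be the $\ell$-weight of weight $\omega_a$ with $h_{b,r}\mapsto\delta_{ab}x^r[r]/r$. The $\ell$-weights of finite-dimensional $U$-modules are monomials in the $Y_{a,x}^{\pm1}$, and the same formula gives the eigenvalues of $h_{b,r}$ for $r<0$; see \cite{FR}. Set $A_{a,x}=Y_{a,xq}Y_{a,xq^{-1}}\prod_{b\neq a}Y_{b,x}^{c_{ba}}$.

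We need the following results of \cite[Sections 4 and 6]{FM}, which also apply to $\g'$. Every monomial in the $q$-character of a simple module is the highest one times a product of some $A_{b,x}^{-1}$. Let $L_a$ be the simple module with highest monomial $Y_{a,1}$, and let $L_a^*$ be its dual with respect to the antipode $S$. Apart from $Y_{a,1}$ and $Y_{a,1}^{-1}$, the monomials of $L_a$ and $L_a^*$ are, respectively, of the form
\begin{equation}\label{fund}
Y_{a,1}\,A_{a,q}^{-1}\prod A_{b,q^{s}}^{-1}\quad\text{and}\quad Y_{a,1}^{-1}\,A_{a,q^{-1}}\prod A_{b,q^{-s}},\qquad\text{with all }s\geqslant2.
\end{equation}

A monomial is \emph{dominant} if it has no negative exponents. A product of some $Y_{a,1}$ and of at least one $A^{-1}_{b,q^s}$, all with $s\geqslant1$, is not dominant, as one sees from the largest $s$. Hence any tensor product of the modules $L_a$ has a single dominant monomial and is simple. The same applies to $L_{a_1}(z_1)\ot\dots\ot L_{a_n}(z_n)$ if
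\begin{equation}\label{separated}
z_k/z_l\notin q^{\ZZ}\qquad\text{for }k\neq l.
\end{equation}

From now on, $W$ is a tensor product of finite-dimensional simple $U$-modules. Let $\lambda$ and $\prod_kY_{a_k,z_k}$ be the weight and the $\ell$-weight of the product $v$ of their highest vectors. Denote by $W[\mu]$ the sum of the weight spaces whose weights have $\sigma$-average $\mu$. Thus the $W[\mu]$ are the weight spaces for ${}^L\g$. Set $m_i=(\varpi_i,\lambda-\mu)$, and define
$$
P_i(z)=\prod_{k:\,a_k\in i}\Big(1-\frac{z}{z_k}\Big),\qquad
T_i(z)=\exp\Big(\sum_{r>0}\sum_{a\in i}\frac{z^r}{[r]}\,\tilde h_{a,-r}\Big),\qquad T_i(z)v=f_i(z)v.
$$
The next lemma is essentially contained in \cite{FH}.

\begin{lem}\label{Tseries}
We have
\begin{equation}\label{ff}
f_i(zq)f_i(zq^{-1})\prod_{j\neq i}f_j(z)^{C_{ji}}=P_i(z)^{-1}.
\end{equation}
The restriction of $T_i(z)/f_i(z)$ to $W_{\lambda-\gamma}$ is a polynomial of degree at most $(\varpi_i,\gamma)$. Its eigenvalue at the $\ell$-weight $\prod_kY_{a_k,z_k}\prod_lA^{-1}_{b_l,x_l}$ is $\prod_{l:\,b_l\in i}(1-z/x_l)$.
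\end{lem}

\begin{proof}
By \eqref{cartan}, the left hand side of \eqref{ff} is the eigenvalue on $v$ of the series $\exp\big(\sum_{r>0}\sum_{a\in i}z^rh_{a,-r}/[r]\big)$, which is $P_i(z)^{-1}$. The last assertion holds because $\tilde h_{a,-r}$ takes the value $\delta_{ab}x^{-r}[r]/r$ at $A_{b,x}$. The series $T_i(z)$ commutes with $x^-_{b,s}$ for $b\notin i$, while
$$
T_i(z)\,x^-_{b,s}=(x^-_{b,s}-z\,x^-_{b,s-1})\,T_i(z)\qquad\text{for }b\in i.
$$
This gives the degree bound if $W=U^-v$. The general case follows by continuity, as $W$ becomes simple after generic spectral shifts of its factors.
\end{proof}

\subsection{$R$-matrices}

The universal $R$-matrix $\Rc(z)$ intertwines $\Delta$ with the opposite coproduct on $V(z)\ot W$. It satisfies
\begin{equation}\label{quasi}
(\Delta\ot1)\Rc=\Rc_{13}\Rc_{23},\qquad(1\ot\Delta)\Rc=\Rc_{13}\Rc_{12},\qquad(S\ot1)\Rc=\Rc^{-1},
\end{equation}
the last equality being the \emph{crossing symmetry}. By \cite{D,KT}, see also \cite{FH}, we have
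\begin{gather}
\Rc(z)=\Rc^+(z)\,\Rc^0(z)\,\Rc^-(z)\,\Rc^\infty,\label{factor}\\
\Rc^0(z)=\exp\Big(-(q-q^{-1})\sum_{r>0}\sum_a\frac{r\,z^r}{[r]}\,h_{a,r}\ot\tilde h_{a,-r}\Big).\nonumber
\end{gather}
Here $\Rc^\infty$ acts by $q^{-(\nu,\nu')}$ on a product of vectors of weights $\nu$ and $\nu'$. The series $\Rc^\pm(z)-1$ is a sum of terms $z^rx\ot y$, finitely many for each $r\geqslant 0$ and $\alpha\in\Gamma_+\setminus\{0\}$, where $x\in H\Bc^\pm$ has degree $r$ and weight $\pm\alpha$, and $y\in U$ has weight $\mp\alpha$. In particular, the matrix entries of $\Rc(z)$ with respect to $W$ belong to $\Bc[[z]]$.

On $L_a\ot L_b$, the series $\Rc(z)$ is a scalar multiple of a rational function $R(z)$ which fixes the product of the highest vectors. These normalized $R$-matrices satisfy the Yang--Baxter equation and the unitarity $R_{21}(z^{-1})R_{12}(z)=1$; see \cite{K}. They are regular and invertible wherever $L_a(z)\ot L_b$ is simple, in particular for $z=1$ and for $z\notin q^\ZZ$. Write $\check R=\Ps R(1)$, where $\Ps$ is the flip. By Schur's lemma,
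\begin{equation}\label{regular}
\check R=1\qquad\text{on }L_a\ot L_a.
\end{equation}
We also denote by $\sigma$ the map $L_a\to L_{\sigma a}$ which matches the chosen highest vectors and satisfies $\sigma x=\sigma(x)\sigma$ for $x\in U$. Since the normalized intertwiners are unique, $\sigma\ot\sigma$ commutes with $R(z)$.

\section{Folded integrable model}

\subsection{Twining $q$-characters}

A \emph{$\sigma$-module} is a $\Bc$-module $N$, with $\bigoplus_{|\nu|\leqslant n}N_\nu$ finite-dimensional for every $n$, equipped with an invertible operator $\sigma_N$ such that $\sigma_Nx=\sigma(x)\sigma_N$ for all $x\in\Bc$. A $\sigma$-module \emph{over $U$} is a finite-dimensional $U$-module for which this holds for all $x\in U$. The operator $\sigma_N$ permutes the generalized $\ell$-weight spaces $N_\Psi$. Define the \emph{twining $q$-character} by
$$
\chi^\sigma(N)=\sum_{\sigma\Psi=\Psi}\tr(\sigma_N|N_\Psi)\,\Psi.
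$$
It is multiplicative. Indeed, the filtration of $N\ot N'$ by the value of $|\nu|$ on the second factor is stable under $\Bc^0$ and $\sigma_N\ot\sigma_{N'}$. By \eqref{coprod}, the summand $N_\Psi\ot N'_{\Psi'}$ of the associated graded space has $\ell$-weight $\Psi\Psi'$, and it contributes to the trace only if both $\Psi$ and $\Psi'$ are invariant.

We identify $\Ys_{i,x}$ with $\prod_{a\in i}Y_{a,x}$. Then $\As_{i,x}=\prod_{a\in i}A_{a,x}$ by \eqref{cartan}.

The basic $\sigma$-modules are obtained by fusion. For $a\in i$ and $d=d_i$ consider
$$
V_i=L_{\sigma^{d-1}a}\ot\dots\ot L_{\sigma a}\ot L_a\quad\text{and}\quad V_i'=L_a\ot L_{\sigma^{d-1}a}\ot\dots\ot L_{\sigma a}.
$$
Both $\sigma^{\ot d}$ and the module isomorphism $\Omega=\check R_{12}\check R_{23}\cdots\check R_{d-1\,d}$ map $V_i$ to $V_i'$. Hence
\begin{equation}\label{fusion}
\sigma_{V_i}=\Omega^{-1}\sigma^{\ot d}
\end{equation}
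makes $V_i$ a $\sigma$-module over $U$. As $V_i$ is simple and \eqref{fusion} fixes its highest vector, this $\sigma$-module does not depend on $a$, up to isomorphism. Set $F_{i,x}=\chi^\sigma(V_i(x))$.

\begin{thm}\label{twining}
The twining $q$-character of any $\sigma$-module over $U$ belongs to $\Kc$. The elements $F_{i,x}$ generate $\Kc$, and $F_{i,x}$ is the folded character of the fundamental $U_q(\wht{\g'})$-module with highest monomial $Y_{b,x}$, for any node $b\in i$ of $\g'$.
\end{thm}

\begin{proof}
Let $V$ be a $\sigma$-module over $U$ and fix $i\in I$. Let $U_i$ be the subalgebra generated by $U^0$ and the $x^\pm_{a,r}$ with $a\in i$. The elements $\tilde h_{b,r}$ with $b\notin i$ are central in $U_i$. Thus a simple $U_i$-subquotient of $V$ is an outer tensor product of simple modules $E_a$, $a\in i$, over the quantum loop algebra of $\slt$. It is determined by its highest monomial $M$. Its $q$-character is $M\prod_{a\in i}\overline\chi_{E_a}(A_{a,x}^{-1})$, where $\overline\chi_E$ is the $q$-character of $E$ divided by the highest monomial, regarded as a polynomial in the variables $A_x^{-1}$; see \cite[Section 3]{FM}.

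The operator $\sigma_V$ preserves the socle filtration of $V$ over $U_i$ and permutes the isotypic components of each layer. Only the components with $\sigma M=M$ contribute to $\chi^\sigma(V)$. Such a component has the form $E^{\ot d_i}\ot D$, where $D$ is the multiplicity space. By Schur's lemma, $\sigma_V$ acts on it as the cyclic permutation of the factors of $E^{\ot d_i}$ tensored with some $\sigma_D\in\End D$. The trace of the cyclic permutation on $(E_\Psi)^{\ot d_i}$ is $\dim E_\Psi$, so the contribution equals
\begin{equation}\label{contribution}
\tr(\sigma_D)\,M\,\overline\chi_E(\As_{i,x}^{-1}).
\end{equation}
By \cite{FR}, the $q$-character of $E$ is a linear combination of products $\prod_xY_x^{e_x}(1+A_{xq}^{-1})^{e_x}$ with $e_x\geqslant0$, where each $\prod_xY_x^{e_x}$ is the highest monomial times a product of some $A_x^{-1}$. Hence \eqref{contribution} is a linear combination of the elements
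\begin{equation}\label{span}
M'\prod_x(1+\As_{i,xq}^{-1})^{e_x},
\end{equation}
where $M'$ is a monomial containing $\Ys_{i,x}$ with exponent $e_x\geqslant0$. These elements span $\Kc_i$, so $\chi^\sigma(V)\in\Kc$.

The element \eqref{span} is $M'$ plus monomials with smaller $|\wt|$. Therefore, in a nonzero element of $\Kc$, all monomials with the largest $|\wt|$ are dominant. Since $F_{i,x}$ is $\Ys_{i,x}$ plus lower monomials, induction on the largest $|\wt|$ shows that the $F_{i,x}$ generate $\Kc$. Finally, by \eqref{fund}, the only dominant monomial in $F_{i,x}$ is $\Ys_{i,x}$, with coefficient $1$, and the same is true of the folded fundamental character. Their difference lies in $\Kc$ and has no dominant monomials, so it is zero.
\end{proof}

\subsection{Twisted transfer matrices}\label{sectransfer}

Fix $u\in H^\sigma$ and a formal variable $\ve$. Let $\ve^{2\rho}$ act on vectors of weight $\nu$ by $\ve^{|\nu|}$. For a $\sigma$-module $N$ define
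$$
\tau_N\colon\Bc\to\CC((\ve)),\qquad\tau_N(x)=\tr_N\big(u\,\ve^{2\rho}\sigma_N\,x\big).
$$

\begin{lem}\label{trace}
If a finite linear combination $\sum_kc_k\chi^\sigma(N_k)$ is zero, then so is $\tau=\sum_kc_k\tau_{N_k}$.
\end{lem}

\begin{proof}
If $\sigma\Psi=\Psi$, then $\sigma_N$ preserves the filtration of $N_\Psi$ by the powers of $\ker\Psi$. Hence $\tr(\sigma_Nx|N_\Psi)=\Psi(x)\tr(\sigma_N|N_\Psi)$ for $x\in\Bc^0$, and so $\tau$ vanishes on $\Bc^0$.

For $x$ of weight $\nu$ and any $y\in\Bc$, the cyclic property of the trace gives
\begin{equation}\label{cyclic}
\tau(xy)=u^\nu\ve^{|\nu|}\,\tau\big(y\,\sigma(x)\big).
\end{equation}
The orders in $\ve$ of the values of $\tau$ are bounded below. Suppose that $\tau\neq0$ and let $n$ be the least order. By \eqref{triang}, $\Bc$ is spanned by $\Bc^0$, by the products $xy$ with $|\wt x|>0$ and by the products $y\,\sigma(x)$ with $|\wt x|<0$. By \eqref{cyclic}, the values of $\tau$ on both kinds of products have order greater than $n$, a contradiction.
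\end{proof}

Define the \emph{twisted transfer matrix}
$$
t_N^\ve(z)=(\tau_N\ot1)\Rc(z)\in(\End W)((\ve))[[z]].
$$
It preserves each $W[\mu]$, because $\tau_N$ is invariant under conjugation by $H^\sigma$. By \eqref{quasi},
\begin{equation}\label{mult}
t^\ve_{N\ot N'}(z)=t^\ve_N(z)\,t^\ve_{N'}(z),\qquad\text{and also}\qquad t^\ve_{N(x)}(z)=t^\ve_N(xz).
\end{equation}
Applying Lemma \ref{trace} to $N\ot N'(x)$ and $N'(x)\ot N$ for all $x\in\CC^\times$, we see that the coefficients of all the series $t_N^\ve(z)$ commute. For a finite-dimensional module we can set $\ve=1$.

\begin{thm}\label{model}
For every $u\in H^\sigma$ there is a unique algebra homomorphism
$$
\Kc\to(\End W)[[z]],\qquad F\mapsto t_F(z,u),
$$
which maps $\chi^\sigma(V)$ to $\tr_V\big(u\,\sigma_V\,\Rc(z)\big)$ for every $\sigma$-module $V$ over $U$. The coefficients of the series $t_F(z,u)$ commute with each other and preserve each $W[\mu]$.
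\end{thm}

\begin{proof}
By Theorem \ref{twining} the elements $\chi^\sigma(V)$ span $\Kc$. The map is well-defined by Lemma \ref{trace} and multiplicative by \eqref{mult}. The remaining assertions were proved above.
\end{proof}

We call the coefficients of the $t_F(z,u)$ the \emph{folded Hamiltonians}.

\begin{rem}
The model has the auxiliary spaces and the spaces of states predicted in \cite{FHR}. Through the folded characters, Theorem \ref{model} gives a homomorphism $\Rep U_q(\wht{\g'})\to(\End W)[[z]]$. By \cite[Section 4]{H}, a Kirillov--Reshetikhin module over $U_q({}^L\wht\g)$ has the same ${}^L\g$-character as the corresponding Kirillov--Reshetikhin module over $U$. Thus any tensor product of such $U_q({}^L\wht\g)$-modules is identified, as a vector space graded by weights, with one of our spaces $W$.

For example, let $\g=C_\ell$. The transfer matrix labelled by the vector representation of $\g'=\mathfrak{sl}_{2\ell}$ is the trace of the monodromy matrix of type $D_{\ell+1}$, multiplied by $u$ and by the orthogonal reflection which exchanges the two middle basis vectors of $\CC^{2\ell+2}$.
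\end{rem}

\subsection{Baxter operators}

Fix a nonzero space $W[\mu]$ and set $\zeta=u\,q^{-\mu}\in H^\sigma$. Let $\Psi_{i,x}$ be the $\ell$-weight of weight zero at which $\phi^+_a(z)$ equals $1-xz$ for $a\in i$, and $1$ otherwise. Then
\begin{equation}\label{YPsi}
\Ys_{i,x}=[\varpi_i]\,\Psi_{i,xq^{-1}}\Psi_{i,xq}^{-1}.
\end{equation}
The next lemma is a twisted version of the results of \cite{FH} on the prefundamental modules of \cite{HJ}. We use a filtration in place of the grading employed in \cite{FH}.

\begin{lem}\label{prefund}
There is a $\sigma$-module $N_i$ with $\chi^\sigma(N_i)=\Psi_{i,1}\sum_\nu n_\nu[\nu]$, where $\nu$ runs over the $\sigma$-invariant elements of $\Gamma_+$ and $n_0=1$, such that on $W[\mu]$ we have
$$
t^\ve_{N_i}(z)=\Big(\sum_\nu n_\nu\,\zeta^\nu\ve^{|\nu|}\Big)f_i(z)\,Q^\ve_i(z).
$$
Here $Q_i^\ve(z)$ is a polynomial of degree at most $m_i$ with coefficients in $(\End W[\mu])[[\ve]]$ and constant term $1$. At $\ve=0$ it equals $T_i(z)/f_i(z)$.
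\end{lem}

\begin{proof}
Extend $\Psi=\Psi_{i,1}$ to a character of $U^0U^-$ which vanishes on all $x^-_{a,r}$ and on the $h_{a,r}$ with $r<0$. The induced $U$-module is $U^+w_0$, where $w_0$ is the generating vector, and we grade it by the degree on $U^+$. For $r>0$, the operator $h_{a,r}-\Psi(h_{a,r})$ acts by the commutator with $h_{a,r}$, so it has degree $r$. It follows that $\phi^\pm_{a,r}$ acts with degree $r$, except that for $a\in i$ the operator $\phi^+_{a,r}$ also has a component of degree $r-1$. By \eqref{drinfeld}, the operator $x^-_{a,r}$ likewise has components only in degree $r$ and, if $a\in i$, in degree $r-1$. Therefore an element of $U^-$ of weight $-\alpha$ and degree $r$ raises the degree by at least $r-(\varpi_i,\alpha)$.

The $\Bc$-submodule $\Bc w_0=\Bc^+w_0$ is a graded subspace. Let $N_i$ be its simple quotient, filtered by the images of the subspaces of degree at least $s$. If $y\in\Bc^+$ has weight $\alpha$ and degree greater than $(\varpi_i,\alpha)$, then for any $x\in\Bc^-$ of weight $-\alpha$ the vector $xyw_0\in\CC w_0$ has positive degree, so it is zero. Hence $yw_0=0$ in $N_i$. Thus the weight spaces of $N_i$ are finite-dimensional, and the filtration is finite on each of them.

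The automorphism $\sigma$ of $\Bc^+$ induces an operator $\sigma_{N_i}$ which fixes $w_0$ and preserves the filtration. The operators $h_{a,r}-\Psi(h_{a,r})$ are nilpotent on the weight spaces, which gives the formula for $\chi^\sigma(N_i)$.

On $N_i\ot W$, the factor $\Rc^0(z)$ is the product of $1\ot T_i(z)$ and of the series obtained from $\Rc^0(z)$ by replacing $h_{a,r}$ with $h_{a,r}-\Psi(h_{a,r})$. Let $w\in W[\mu]$ have weight $\lambda-\gamma$, so that $(\varpi_i,\gamma)=m_i$. By \eqref{factor}, the vector $t^\ve_{N_i}(z)w$ is a sum of terms
$$
z^{r}\,\tau_{N_i}\big(x_+x_0x_-\,q^{\gamma-\lambda}\big)\;y_+\,T_i(z)\,y_0\,y_-\,w.
$$
Here $x_-$ has some weight $-\alpha$, the vector $y_0y_-w$ has weight $\lambda-\gamma+\alpha$, and $x_+x_0x_-$ raises the filtration by at least $r-(\varpi_i,\alpha)$. So the trace vanishes unless $r\leqslant(\varpi_i,\alpha)$. By Lemma \ref{Tseries}, the series $T_i(z)/f_i(z)$ contributes degree at most $m_i-(\varpi_i,\alpha)$. This proves the degree bound.

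At $z=0$ only $\Rc^+(0)\Rc^\infty$ remains, and the terms of $\Rc^+(0)-1$ have zero trace. This gives the constant term. At $\ve=0$ only the diagonal entry of $\Rc(z)$ at $w_0$ remains, and it equals $T_i(z)$.
\end{proof}

Let $\mathcal A$ be a commutative algebra, and let $X=(X_i(z))_{i\in I}$ be a family of series in $1+z\mathcal A[[z]]$. For $F\in\Kc$ denote by $F[X;\zeta]$ the result of the substitution
$$
\Ys_{i,x}\mapsto\zeta^{\varpi_i}\,\frac{X_i(xq^{-1}z)}{X_i(xqz)}.
$$

\begin{lem}\label{solve}
For generic $\zeta$, the equations $F_{i,1}[X;\zeta]=t_i(z)$, $i\in I$, have a unique solution $X$ for any $t_i(z)\in\mathcal A[[z]]$ for which they hold at $z=0$. The coefficients of $X_i(z)$ are universal polynomials in those of the $t_j(z)$, and they depend rationally on $\zeta$.
\end{lem}

\begin{proof}
Write $X_j(z)=\exp\sum_{r>0}\ell_{j,r}z^r$ and $F_{i,1}=\sum_Mc_MM$, where $M=\prod\Ys_{j,x}^{e_{j,x}(M)}$. Up to a polynomial in the $\ell_{j,s}$ with $s<r$, the coefficient of $z^r$ in $F_{i,1}[X;\zeta]$ is
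$$
(q^{-r}-q^r)\sum_jD_{ij}\,\ell_{j,r},\qquad\text{where}\quad D_{ij}=\sum_Mc_M\,\zeta^{\wt M}\sum_xe_{j,x}(M)\,x^r.
$$
The determinant of $(D_{ij})$ is a nonzero function of $\zeta$, as its highest term is $\zeta^{\rho}$. Hence the $\ell_{j,r}$ are found recursively.
\end{proof}

\begin{thm}\label{baxter}
For generic $u$ there are polynomials $Q_i(z)\in(\End W[\mu])[z]$ of degree $m_i$, with $Q_i(0)=1$ and invertible leading coefficient, such that
\begin{equation}\label{TQ}
t_F(z,u)=F\big[(f_iQ_i)_{i\in I};\,\zeta\big]\qquad\text{on }W[\mu],\text{ for all }F\in\Kc.
\end{equation}
Their coefficients generate the same algebra as the folded Hamiltonians.
\end{thm}

\begin{proof}
Write $F_{i,1}=\sum_Mc_MM$. By \eqref{YPsi}, there is a product $D$ of some $\Psi_{j,x}$ such that $MD=[\wt M]D_M$ for every $M$, where $D_M$ is again such a product. Moreover, $D$ and $D_M$ have the same number of factors for each $j$. Let $N_D$ and $N_{D_M}$ be the corresponding tensor products of the modules $N_j(x)$. Then
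$$
\chi^\sigma(V_i\ot N_D)=\sum_Mc_M\,\chi^\sigma(\CC_{\wt M}\ot N_{D_M}),
$$
where $\CC_\nu$ is the one-dimensional $\sigma$-module with twining $q$-character $[\nu]$. The transfer matrix of $\CC_\nu$ acts on $W[\mu]$ by $\zeta^\nu\ve^{|\nu|}$. Lemmas \ref{trace} and \ref{prefund}, along with \eqref{mult}, now give
\begin{equation}\label{TQformal}
t^\ve_{V_i}(z)=F_{i,1}\big[(f_jQ_j^\ve)_{j\in I};\,\zeta\ve^{2\rho}\big].
\end{equation}

In particular, Lemma \ref{solve} applies to $t_i(z)=t_{F_{i,1}}(z,u)$. Write its solution as $X_i=f_iQ_i$. The coefficients of $Q_i(z)$ are polynomials in the folded Hamiltonians and are rational in $u$. By \eqref{TQformal} and uniqueness, the substitution $u\mapsto u\ve^{2\rho}$ turns $Q_i(z)$ into $Q_i^\ve(z)$. Hence $\deg Q_i\leqslant m_i$. The determinant of the coefficient of $z^{m_i}$ is nonzero at $\ve=0$ by Lemma \ref{Tseries}, so it is nonzero for generic $u$. Finally, by rescaling $z$ we obtain \eqref{TQ} for all generators $F_{i,x}$, and both sides are multiplicative in $F$.
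\end{proof}

\subsection{Folded $QQ$-system}\label{secQQ}

We first show that the spectrum is invariant under the Weyl group of $\g$. This rests on a property of curves on the torus, familiar from the skein theory of \cite{FG}.

\begin{lem}\label{torus}
Let $\mathcal U=U_q(\slt)^{\ot d}$, let $\sigma$ permute its factors cyclically, and let $h$ be the sum of their Cartan generators. Let $E$ and $E'$ be finite-dimensional $\mathcal U$-modules of type $1$. Suppose that $G\in\End E$ satisfies $Gx=\sigma(x)G$ for $x\in\mathcal U$, and that $\Phi\colon E\ot E'\to E'\ot E$ is $\mathcal U$-linear. Then
$$
Z(x,y)=\tr_{E\ot E'}\big((x^hG\ot y^h)\,\Ps\,\Phi\big)
$$
satisfies $Z(x,y)=Z(x^{-1},y^{-1})$ for all $x,y\in\CC^\times$.
\end{lem}

\begin{proof}
Let $v_\pm$ be the standard basis of $\CC^2$ and let $\kappa^2=-q^{-1}$. The vector $\kappa\,v_+\ot v_-+\kappa^{-1}v_-\ot v_+$ and the covector with the same coordinates are $U_q(\slt)$-invariant. The planar diagrams built from this cup and cap span all homomorphisms between tensor powers of $\CC^2$; see, e.g., \cite{FK}. Regard $v_\pm$ as the two orientations of a strand, and draw all strands parallel at their ends. A matrix entry of a diagram is zero unless the orientations at the ends extend along the strands. In that case it is $\kappa^{\theta/\pi}$, where $\theta$ is the total angle by which the oriented strands turn clockwise.

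The modules $E$ and $E'$ are direct summands of direct sums of outer tensor products of tensor powers of $\CC^2$. By linearity, we may therefore assume that $\Phi$ and $G$ are given by diagrams
$$
\Phi_b\colon(\CC^2)^{\ot n_b}\ot(\CC^2)^{\ot l_b}\to(\CC^2)^{\ot l_b}\ot(\CC^2)^{\ot n'_b},\qquad G_b\colon(\CC^2)^{\ot n'_b}\to(\CC^2)^{\ot n_{b+1}},
$$
where $b\in\ZZ/d\ZZ$. Draw $\Phi_b$ in a square with $n_b$ ends at the bottom, $n_b'$ at the top and $l_b$ on each vertical side. Stack $\Phi_1,G_1,\dots,\Phi_d,G_d$ and identify the opposite sides of the resulting rectangle. We obtain disjoint simple closed curves on a flat torus, and $Z(x,y)$ is the product, over these curves, of the sums over their two orientations.

The exponents of $x$ and $y$ are algebraic intersection numbers with horizontal and vertical circles. Hence a contractible curve contributes $\kappa^2+\kappa^{-2}$. A noncontractible simple curve is isotopic to a geodesic, so $\theta=0$ and it contributes $x^ky^l+x^{-k}y^{-l}$ for some $k,l\in\ZZ$. Each factor has the required symmetry.
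\end{proof}

\begin{pro}\label{weyl}
For any $u\in H^\sigma$ and $i\in I$, the joint spectrum of the series $t_F(z,u)$ on $W[\mu]$ coincides, with multiplicities, with that of the series $t_F(z,s_iu)$ on $W[s_i\mu]$.
\end{pro}

\begin{proof}
Let $V$ be a $\sigma$-module over $U$, and let $\mathcal U$ act through the Chevalley generators of the nodes $a\in i$. These have degree zero, so every coefficient of $\Ps\Rc(z)\colon V\ot W\to W\ot V$ is $\mathcal U$-linear. Any $u\in H^\sigma$ can be written as $u_0x^h$, where $u_0$ commutes with $\mathcal U$, and then $s_iu=u_0x^{-h}$. Decompose a second element $u_1\in H^\sigma$ in the same way, and absorb the factors commuting with $\mathcal U$ into $G$ and $\Phi$. By Lemma \ref{torus},
$$
\tr_{V\ot W}\big((u\,\sigma_V\ot u_1)\Rc(z)\big)
$$
is invariant under $(u,u_1)\mapsto(s_iu,s_iu_1)$. Comparing the coefficients of the characters of $u_1$, we find
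$$
\tr_{W[\mu]}t_F(z,u)=\tr_{W[s_i\mu]}t_F(z,s_iu)\qquad\text{for all }F\in\Kc.
$$
Taking $F=F_{i_1,x_1}\cdots F_{i_k,x_k}$ with arbitrary $x_1,\dots,x_k$, we conclude that every product of folded Hamiltonians has the same trace on both spaces. This determines the joint spectrum.
\end{proof}

\begin{thm}\label{QQ}
Let $u$ be generic and set $\xi_i=\zeta^{\beta_i}$. For any joint eigenvalue $(Q_i(z))_{i\in I}$ of the Baxter operators on $W[\mu]$ there are polynomials $Q_i^-(z)$, with $Q_i^-(0)=1$, which satisfy the folded $QQ$-system
\begin{equation}\label{QQeq}
\xi_i\,Q_i(zq^{-1})\,Q_i^-(zq)-Q_i(zq)\,Q_i^-(zq^{-1})=(\xi_i-1)\,P_i(z)\prod_{j\neq i}Q_j(z)^{-C_{ji}}.
\end{equation}
Replacing $Q_i$ with $Q_i^-$ gives a joint eigenvalue on $W[s_i\mu]$ for the twist $s_iu$.
\end{thm}

\begin{proof}
We may assume that $\xi_i\notin q^{2\ZZ}$. Then \eqref{QQeq} has a unique solution $Q_i^-\in1+z\CC[[z]]$. Set
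$$
X_j=f_jQ_j,\qquad X^-=f_iQ_i^-,\qquad G=\prod_{j\neq i}X_j^{-C_{ji}}.
$$
By \eqref{ff}, equation \eqref{QQeq} takes the form
\begin{equation}\label{QQhat}
\xi_iX_i(zq^{-1})X^-(zq)-X_i(zq)X^-(zq^{-1})=(\xi_i-1)G(z).
\end{equation}
Let $X'$ be the family $X$ with $X_i$ replaced by $X^-$. We claim that $F[X;\zeta]=F[X';s_i\zeta]$ for all $F\in\Kc_i$. This is clear for $\Ys_{j,x}$ with $j\neq i$, so it suffices to consider $\Ys_{i,q^{-1}}(1+\As_{i,1}^{-1})$. Its two images, divided by $\zeta^{\varpi_i}$, are
$$
\frac{X_i(zq^{-2})}{X_i(z)}+\xi_i^{-1}\frac{X_i(zq^{2})\,G(zq^{-1})}{X_i(z)\,G(zq)}\quad\text{and}\quad
\xi_i^{-1}\frac{X^-(zq^{-2})}{X^-(z)}+\frac{X^-(zq^{2})\,G(zq^{-1})}{X^-(z)\,G(zq)}.
$$
Multiply their difference by $\xi_iX_i(z)X^-(z)$ and use \eqref{QQhat} at $zq^{-1}$ and at $zq$. The result is $(\xi_i-1)G(zq^{-1})-(\xi_i-1)G(zq^{-1})=0$, which proves the claim.

By Proposition \ref{weyl}, the given eigenvalue of the folded Hamiltonians also occurs on $W[s_i\mu]$ for the twist $s_iu$. Theorem \ref{baxter} then gives polynomials $Q'_j$ such that $F[X;\zeta]=F[(f_jQ_j')_{j\in I};s_i\zeta]$ for all $F\in\Kc$. By the claim and Lemma \ref{solve} we have $Q'_j=Q_j$ for $j\neq i$ and $Q_i'=Q_i^-$. In particular, $Q_i^-$ is a polynomial.
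\end{proof}

Let $w$ be a root of $Q_i$. Evaluating \eqref{QQeq} at $z=wq^{\pm1}$ and eliminating $Q_i^-(w)$, we obtain the folded Bethe ansatz equations of \cite{FHR,FKSZ}, with the denominators cleared.

\begin{cor}\label{bae}
For generic $u$, every root $w$ of $Q_i$ satisfies
$$
\xi_i\,Q_i(wq^{-2})P_i(wq)\prod_{j\neq i}Q_j(wq)^{-C_{ji}}=-\,Q_i(wq^{2})P_i(wq^{-1})\prod_{j\neq i}Q_j(wq^{-1})^{-C_{ji}}.
$$
\end{cor}

\subsection{Comparison with the XXZ-type model for $\g'$}

For $\g=B_\ell$, let $L=L_a$ and $L'$ be the vector representations for $\s$ and $\g'$. For $\g=C_\ell$, let $L=L_a$ be a half-spin representation and let $L'=\bigwedge^\ell\CC^{2\ell}$. Assuming \eqref{separated}, set
$$
W=L(z_1)\ot\dots\ot L(z_n)\quad\text{and}\quad W'=L'(z_1)\ot\dots\ot L'(z_n).
$$
Consider the XXZ-type model on $W'$ whose twist takes the value $u^{\varpi_i}$ at the fundamental weights of the nodes $b\in i$ of $\g'$. Following \cite{FHR}, let $W'(u)\subset W'$ be the subspace on which the Baxter operators of $\sigma'$-conjugate nodes agree.

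\begin{pro}\label{compare}
For generic $u$ there is a linear isomorphism $W\to W'(u)$ which matches the Baxter operators, and which matches $t_F(z,u)$ with the transfer matrix of $V'$ whenever $F$ is the folded character of a $U_q(\wht{\g'})$-module $V'$.
\end{pro}

\begin{proof}
The arguments of Sections \ref{sectransfer}--\ref{secQQ} remain valid for $\g'$ with the identity automorphism, and with $2\rho$ replaced by any strictly dominant weight. The determinants in Lemma \ref{solve} and Theorem \ref{baxter} do not vanish identically along the curves $u\ve^{2\rho}$, so generic $\sigma'$-invariant twists are allowed. For a $\sigma'$-invariant eigenvalue, the data $P_i$, $f_i$ and $\zeta^{\varpi_i}$ in \eqref{TQ} are the same as for $W$ with the same $m_i$. Indeed, they are determined by \eqref{ff} and by $\sum_jC_{ji}(\varpi_j,\lambda)=\deg P_i$. So it suffices to compare the Baxter polynomials.

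Apply Proposition \ref{weyl} for $\g'$ to the product of the reflections in a $\sigma'$-orbit, and repeat the proof of Theorem \ref{QQ}. This shows that the $\sigma'$-invariant eigenvalues on $W'$ share the following property with the eigenvalues on $W$: any sequence of the replacements $Q_i\mapsto Q_i^-$, $\zeta\mapsto s_i\zeta$ defined by \eqref{QQeq} yields only polynomials.

Now use the twist $u\ve^{2\rho}$ with a small complex $\ve$. At $\ve=0$, the number of roots of each Baxter polynomial in $z_kq^\ZZ$ determines the weight of the $k$-th tensor factor, by Lemma \ref{Tseries}. The ${}^L\g$-weights of $L$ and the $\g'$-weights of $L'$ have multiplicity one. Hence both joint spectra are simple and holomorphic near $\ve=0$, and an eigenvalue on $W'$ is $\sigma'$-invariant precisely when its limit is. By Theorem \ref{twining} for ${}^L\g$, these invariant limits are exactly the limits of the eigenvalues on $W$.

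It remains to show that two such families $Q$ and $\dot Q$ with the same limit coincide. Suppose that $Q_j/\dot Q_j=1+\ve^pr_j+O(\ve^{p+1})$ for some $p\geqslant1$. Each $r_j(z)$ is rational, zero at $z=0$ and regular at infinity, with poles only in the sets $z_kq^\ZZ$. Perform the replacements along a reduced word. At each step $\xi_i=O(\ve^2)$, so \eqref{QQeq} gives
\begin{gather*}
Q_i(zq)Q_i^-(zq^{-1})=P_i(z)\prod_{j\neq i}Q_j(z)^{-C_{ji}}\quad\text{at }\ve=0,\\
r_i(zq)+r_i^-(zq^{-1})=-\sum_{j\neq i}C_{ji}\,r_j(z).
\end{gather*}
Fix $k$. By the first relation, each step applies $s_i$ to the weight read off from the roots in $z_kq^\ZZ$. Since $L$ is minuscule for ${}^L\g$, a suitable word makes this weight the highest one. Then no roots remain in $z_kq^\ZZ$, so the final functions $r_j$ have no poles there. Going backwards by the second relation, neither do the initial ones. Thus all $r_j=0$, and $Q=\dot Q$ by induction on $p$. The simplicity and the equality of the spectra are constructible conditions on the twist. As they hold on a Zariski dense set, they hold for generic $u$.
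\end{proof}

\section{Folded qKZ equations at the critical level}

Let $W=L_{a_1}(z_1)\ot\dots\ot L_{a_n}(z_n)$, where $a_k\in i_k$, and identify its underlying space with $L_{a_1}\ot\dots\ot L_{a_n}$. The operator $g=u\sigma$ acts on $\LL_i=\bigoplus_{a\in i}L_a$, and $g\ot g$ commutes with the normalized $R$-matrices. For $p\in\CC^\times$ and $\mathbf z=(z_1,\dots,z_n)$ define the operators on $\LL_{i_1}\ot\dots\ot\LL_{i_n}$ by
$$
K_k(\mathbf z;p)=R_{k\,k-1}\Big(\frac{pz_k}{z_{k-1}}\Big)\cdots R_{k1}\Big(\frac{pz_k}{z_1}\Big)\,g_k\,R_{kn}\Big(\frac{z_k}{z_n}\Big)\cdots R_{k\,k+1}\Big(\frac{z_k}{z_{k+1}}\Big).
$$
The operator $K_k$ replaces $L_{a_k}$ with $L_{\sigma a_k}$. Hence, for $d=d_{i_k}$, the product
$$
\Kb_k(\mathbf z;p)=K_k(\dots,p^{d-1}z_k,\dots;p)\cdots K_k(\dots,pz_k,\dots;p)\,K_k(\dots,z_k,\dots;p)
$$
preserves $W$ and each $W[\mu]$. We define the \emph{folded qKZ system} for a $W$-valued function $\Theta$ by
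\begin{equation}\label{qkz}
\Theta(z_1,\dots,p^{d_{i_k}}z_k,\dots,z_n)=\Kb_k(\mathbf z;p)\,\Theta(z_1,\dots,z_n),\qquad k=1,\dots,n.
\end{equation}

This system is holonomic. Indeed, let $D_k$ be the shift $z_k\mapsto pz_k$. As in \cite{IFR}, the Yang--Baxter equation, the unitarity and the invariance under $g\ot g$ imply that the operators $D_k^{-1}K_k$ commute. Equations \eqref{qkz} say that $\Theta$ is fixed by their $d_{i_k}$-th powers. As usual, the \emph{critical level} corresponds to $p=1$.

\begin{thm}\label{critical}
Assume \eqref{separated}, fix $k$ and set $i=i_k$. For any $u\in H^\sigma$, the operator $\Kb_k(\mathbf z;1)$ belongs to the algebra generated by the folded Hamiltonians on $W[\mu]$. For generic $u$ we have
\begin{equation}\label{KQ}
\Kb_k(\mathbf z;1)=u^{\varpi_i}q^{m_i}\,Q_i(z_kq^{-1})\,Q_i(z_kq)^{-1}.
\end{equation}
\end{thm}

\begin{proof}
Let $a=a_k$ and $d=d_i$. By \eqref{quasi} and \eqref{factor}, on $V_i\ot W$ we have
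$$
u\,\sigma_{V_i}\Rc(z)=\gamma(z)\,\TT(z),\qquad\text{where}\quad\gamma(z)=q^{-(\varpi_i,\lambda)}\frac{f_i(zq^{-1})}{f_i(zq)}.
$$
Here $\TT(z)$ is $u\,\sigma_{V_i}$ times a product of normalized $R$-matrices, so it is rational in $z$, and it is regular and invertible at $z=z_k$. Equip $V_i^*$ with the transpose of $\sigma_{V_i}^{-1}$ and set $F^*=\chi^\sigma(V_i^*)$. By crossing symmetry,
\begin{equation}\label{crossing}
\gamma(z)\,t_{F^*}(z,u)=\tr_{V_i}\TT(z)^{-1}.
\end{equation}
We evaluate both sides at $z=z_k$.

Label the factors of $V_i$ by $\bar1,\dots,\bar d$. For any label $e$ set
$$
A_e=g_e\,R_{en}(z_k/z_n)\cdots R_{e\,k+1}(z_k/z_{k+1}),\qquad B_e=R_{e\,k-1}(z_k/z_{k-1})\cdots R_{e1}(z_k/z_1),
$$
and let $M_e=B_eA_e$, so that $K_k(\mathbf z;1)=M_k$. Write $A=A_{\bar1}\cdots A_{\bar d}$ and $B=B_{\bar1}\cdots B_{\bar d}$. Let $\Pi$ be the permutation of the factors $\bar1,\dots,\bar d,k$ which moves the first one to the end. The last factor of $V_i$ is $L_a$, so \eqref{regular} gives
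$$
R_{\bar1k}(1)\cdots R_{\bar dk}(1)=\Pi\,\Omega\,\check R_{\bar dk}=\Pi\,\Omega.
$$
Together with \eqref{fusion}, this yields $\TT(z_k)=\Omega^{-1}A\,\Pi\,\Omega\,B$. The fusion operator $\Omega$ commutes with $B$ by the $RTT$ relation. Hence, by the cyclic property of the trace,
$$
\tr_{V_i}\TT(z_k)^{-1}=\tr_{V_i'}B^{-1}\Pi^{-1}A^{-1}=\tr_{V_i'}\Pi^{-1}A^{-1}B^{-1}=\tr_{V_i'}\Pi^{-1}M_{\bar d}^{-1}\cdots M_{\bar1}^{-1}.
$$
In the second equality we used that $B$ acts on the sites $l<k$, while $\Pi$ and $A$ do not.

Let $N_{rs}$ be the entries of $M_e^{-1}$ with respect to the factor $e$; they are operators on the sites $l\neq k$. The $(r,s)$ entry of the last trace with respect to the site $k$ is $\sum N_{r\,r_{d-1}}\cdots N_{r_2r_1}N_{r_1s}$, which is the corresponding entry of $M_k^{-d}$. Therefore
\begin{equation}\label{value}
\tr_{V_i}\TT(z_k)^{-1}=\Kb_k(\mathbf z;1)^{-1}.
\end{equation}
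By \eqref{crossing}, the Taylor coefficients of $\tr_{V_i}\TT(z)^{-1}$ lie in the finite-dimensional algebra generated by the folded Hamiltonians. Hence so do its value \eqref{value} and the inverse of this value, which proves the first assertion.

By \eqref{fund} we have $F^*=\Ys_{i,1}^{-1}(1+\As_{i,q^{-1}}\,C)$, where $C$ is a polynomial in the $\As_{j,q^{-s}}$ with $s\geqslant2$. By \eqref{ff}, the substitution in \eqref{TQ} sends $\As_{j,1}$ to
$$
\xi_j\,\frac{P_j(zq)}{P_j(zq^{-1})}\,\frac{Q_j(zq^{-2})}{Q_j(zq^2)}\prod_{l\neq j}\Big(\frac{Q_l(zq)}{Q_l(zq^{-1})}\Big)^{-C_{lj}}.
$$
Thus the left hand side of \eqref{crossing} equals
\begin{equation}\label{lhs}
u^{-\varpi_i}q^{-m_i}\,\frac{Q_i(zq)}{Q_i(zq^{-1})}+P_i(z)\,E(z),
\end{equation}
where $E(z)$ is rational, with denominators $P_j(zq^{-s})$ for $s\geqslant2$ and $Q_j(zq^{-s})$ for $s\geqslant0$. Note that the denominator $Q_i(zq)$ coming from $\As_{i,q^{-1}}$ cancels against the numerator of $\Ys_{i,1}^{-1}$.

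These denominators are invertible at $z=z_k$ for generic $u$. For $P_j$ this follows from \eqref{separated}. For $Q_j$ it suffices to check this at $\ve=0$, where, by Lemma \ref{Tseries} and \eqref{fund}, all roots of the eigenvalues have the form $z_lq^s$ with $s\geqslant1$. Since $P_i(z_k)=0$, comparing \eqref{value} with \eqref{lhs} gives \eqref{KQ}.
\end{proof}

Consider an asymptotic solution of \eqref{qkz} as $p\to1$, that is, a formal solution
$$
\Theta=e^{\mathcal S(\mathbf z)/\log p}\,\big(\psi(\mathbf z)+O(\log p)\big),
$$
where $\mathcal S$ is a scalar function and $\psi$ takes values in $W[\mu]$.

\begin{cor}\label{leading}
Assume \eqref{separated} and $\psi(\mathbf z)\neq0$. Then $\psi(\mathbf z)$ is a joint eigenvector of the operators $\Kb_k(\mathbf z;1)$, which lie in the algebra of folded Hamiltonians. If $u$ is generic and each $i\in I$ occurs at least $2m_i$ times among $i_1,\dots,i_n$, then $\psi(\mathbf z)$ is an eigenvector of all folded Hamiltonians.
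\end{cor}

\begin{proof}
The leading order of \eqref{qkz} reads $\Kb_k(\mathbf z;1)\psi=\exp\big(d_{i_k}z_k\,\partial\mathcal S/\partial z_k\big)\psi$. The joint eigenspace containing $\psi$ is invariant under the Baxter operators. Choose their joint eigenvalue $(\overline Q_i(z))_{i\in I}$ on this eigenspace and consider
$$
\overline Q_i(zq)\,Q_i(zq^{-1})\psi-\overline Q_i(zq^{-1})\,Q_i(zq)\psi.
$$
This polynomial has degree at most $2m_i$. It vanishes at $z=0$ and, by \eqref{KQ}, at every $z_k$ with $i_k=i$, so it is zero. Hence the series $Q_i(z)\psi/\overline Q_i(z)$ is invariant under $z\mapsto q^2z$, and so it equals $\psi$. The corollary now follows from Theorem \ref{baxter}.
\end{proof}

Some condition on the length of the chain is needed in the last statement, just as for the usual qKZ system: for $n=1$ the operator $\Kb_1$ contains no $R$-matrix.

In the end, we illustrate \eqref{KQ} for $\g=C_2$, $n=1$ and $W=\CC^6$, the vector representation for $\s=\mathfrak{so}_6$. On the two-dimensional space $W[0]$ we have $m_1=m_2=1$. Since $C_{12}=-2$, the Bethe equation for the root $w$ of $Q_2$ reads
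$$
\xi_2\,\big(Q_1(wq)/Q_1(wq^{-1})\big)^2=q^2.
$$
Each choice of the square root gives one solution of the Bethe equations. For these two solutions the right hand side of \eqref{KQ} equals $1$ and $-1$, which are the eigenvalues of $\Kb_1=\sigma$ on $W[0]$.

\begin{thebibliography}{99}

\bibitem{AFO} M. Aganagic, E. Frenkel, A. Okounkov, \emph{Quantum $q$-Langlands correspondence}, Trans. Moscow Math. Soc. \textbf{79} (2018), 1--83.

\bibitem{B} J. Beck, \emph{Convex bases of PBW type for quantum affine algebras}, Comm. Math. Phys. \textbf{165} (1994), 193--199.

\bibitem{BJK} M. Butorac, N. Jing, S. Ko\v{z}i\'{c}, \emph{$h$-adic quantum vertex algebras associated with rational $R$-matrix in types $B$, $C$ and $D$}, Lett. Math. Phys. \textbf{109} (2019), 2439--2471.

\bibitem{CK} H.-Y. Chen, T. Kimura, \emph{Quantum integrability from non-simply laced quiver gauge theory}, J. High Energy Phys. \textbf{06} (2018), 165.

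\bibitem{D} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 493--523.

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{Finite type modules and Bethe ansatz equations}, Ann. Henri Poincar\'e \textbf{18} (2017), 2543--2579.

\bibitem{FH} E. Frenkel, D. Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. \textbf{164} (2015), 2407--2460.

\bibitem{FH2} E. Frenkel, D. Hernandez, \emph{Spectra of quantum KdV Hamiltonians, Langlands duality, and affine opers}, Comm. Math. Phys. \textbf{362} (2018), 361--414.

\bibitem{FHR} E. Frenkel, D. Hernandez, N. Reshetikhin, \emph{Folded quantum integrable models and deformed $\mathcal W$-algebras}, Lett. Math. Phys. \textbf{112} (2022); arXiv:2110.14600.

\bibitem{FKSZ} E. Frenkel, P. Koroteev, D. S. Sage, A. M. Zeitlin, \emph{$q$-opers, $QQ$-systems, and Bethe ansatz}, J. Eur. Math. Soc. \textbf{26} (2024), 355--405.

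\bibitem{FM} E. Frenkel, E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem{FR} E. Frenkel, N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem{FK} I. B. Frenkel, M. G. Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\slt)$}, Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem{IFR} I. B. Frenkel, N. Yu. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem{FG} C. Frohman, R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\bibitem{H} D. Hernandez, \emph{Kirillov--Reshetikhin conjecture: the general case}, Int. Math. Res. Not. IMRN (2010), no. 1, 149--193.

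\bibitem{HJ} D. Hernandez, M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012), 1593--1623.

\bibitem{J} J. C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften \textbf{67} (1973).

\bibitem{K} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem{KT} S. M. Khoroshkin, V. N. Tolstoy, \emph{The universal $R$-matrix for quantum untwisted affine Lie algebras}, Funct. Anal. Appl. \textbf{26} (1992), 69--71.

\bibitem{MV} E. Mukhin, A. Varchenko, \emph{Discrete Miura opers and solutions of the Bethe ansatz equations}, Comm. Math. Phys. \textbf{256} (2005), 565--588.

\end{thebibliography}

\end{document}
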